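\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oE}{\overline{E}}

\title{\textbf{A short proof of the KAM and Nekhoroshev theorems for vector fields on the torus}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the KAM theorem for analytic perturbations of a constant vector field on the $n$-dimensional torus, under the Bruno-R\"ussmann condition. We obtain the quantitative statement of Bounemoura and Fischler, with better constants. Each step of the iteration is given by two explicit integrals and is estimated through one identity with three terms. The iteration involves no Fourier series, no Lie series and no parameters, and it inverts neither a map nor a matrix. The same integrals give the Nekhoroshev type normal form of these authors, for an arbitrary frequency vector. We also derive their Diophantine duality directly from Minkowski's first theorem.
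\end{abstract}

\section{Introduction and results}

Consider on $\T^n=\R^n/\Z^n$ a vector field $X=X_\alpha+P$, where $X_\alpha=\alpha\in\R^n\setminus\{0\}$ is constant and $P$ is small and real-analytic. The orbits of $X_\alpha$ are dense in parallel tori of some dimension $d\leq n$, and what can be said about $X$ depends on how fast they fill these tori. This speed is traditionally measured by a function $\Psi'_1$, which records the size of the small divisors $k\cdot\alpha$. It can also be measured by a function $\Psi_d$, which records the periods needed to approximate $\alpha$ by $d$ independent periodic vectors.

Bounemoura and Fischler \cite{BF13} proved three theorems in this setting. The first is a duality, by which $\Psi'_1$ and $\Psi_d$ agree up to constants. The second, of Nekhoroshev type, conjugates $X$ to $X_\alpha+N+R$, where $N$ commutes with $X_\alpha$ and $R$ is a small remainder. The third, which is our main concern, is a quantitative form of the KAM theorem of Arnold \cite{Arn61} and Moser \cite{Mos66}: if $d=n$ and the Bruno-R\"ussmann condition holds, then for a unique constant $\beta$ the vector field $X+X_\beta$ is conjugate to $X_\alpha$ by a map $\Phi$ close to the identity. We prove all three (Theorems~\ref{thdual}, \ref{thnek} and~\ref{thkam}), with constants that are the same or better, and without using any result from \cite{BF13}.

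Let us describe the proof of the KAM theorem. Write $Lf=Df\cdot\alpha$. We look for a pair $(\Phi,\beta)$ whose error
\[ E=X\circ\Phi+\beta-D\Phi\cdot\alpha \]
vanishes. Given any pair, let $\oE$ be the mean value of $E$. Integrating $E$ along segments of orbits of $X_\alpha$, we get a function $W$ such that $LW$ is close to $E-\oE$. We set $\psi=\Id+W$ and pass to the pair $(\Phi\circ\psi,\beta-\oE)$. By the chain rule, its error is exactly
\begin{equation}\label{intro}
(E\circ\psi-E)+(E-\oE-LW)+(I-D\Phi\circ\psi)\,LW.
\end{equation}
The last term is of first order in $E$. A Newton method has to remove it, which requires inverting $D\Phi$ and solving for the correction of $\beta$. We keep it instead. We only ask that the error be divided by $4$ at each step, and for this it is enough that $|D\Phi-I|\leq 1/12$. This last bound persists because the cost of constructing $W$ is only allowed to double at each step, so that the successive $DW$ are dominated by a geometric series. The complete proof is in \S\ref{ssav} and \S\ref{sskam}, and needs nothing from \S\ref{secdual} beyond the definition of $\Psi_d$.

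We end with the relation to earlier work. Periodic approximations entered perturbation theory with Lochak \cite{Loc92}. In \cite{BF13}, one step of the iteration consists of $d$ successive periodic averagings, each given by a time-one map and estimated by Lie series. Our Lemma~\ref{lemav} replaces them by a single linear operation. It rests on the remark that real combinations of the $d$ periods give times at which an orbit passes near any prescribed point of its closure; Bounemoura \cite{Bou16} used this remark to bound ergodization times.

The idea of a linearly convergent KAM iteration is due to R\"ussmann \cite{Rus10}. P\"oschel's version of it \cite{Pos11} is the shortest earlier proof that we know under the Bruno-R\"ussmann condition, and we sum the losses of analyticity in the same way as \cite{Pos11} and \cite{BF13}. That proof uses a splitting of the Fourier series in weighted norms, estimates for Lie brackets and Lie series, and complex frequency parameters which are adjusted at each step by an inverse function theorem. Lemma~\ref{lemav} and the identity~\eqref{intro} take the place of all of these.

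Substitutions of the form $\Id+W$, and the control of $D\Phi$ by the chain rule, go back to \cite{Arn61} and \cite{Mos66}. A recent account, with a Newton iteration and Diophantine frequencies, is given by Paulusch \cite{Pau26}. A slow iteration which updates $\beta$ at each step and exploits the closeness of $D\Phi$ to $I$ appears in P\"oschel's work on finitely differentiable perturbations \cite{Pos21}, where each step solves a truncated non-linear equation. Working with the error $E$, instead of the transformed vector field, is the point of view of \cite{SZ89} and \cite{LGJV05}. What we believe to be new is the explicit step leading to~\eqref{intro}, in which $D\Phi$ plays no part in the choice of the corrections, together with the integral formula for $W$.

Two other approaches should be mentioned. Alazard and Shao \cite{AS23} replace the iteration by a fixed point argument using para-differential calculus, for Diophantine frequencies and in finite regularity. Chevallier, Lopes Dias, Gaiv\~ao, Marnat and Moshchevitin \cite{CLGMM26} treat Bruno frequencies by eliminating Fourier modes outside a sequence of cones, determined by a flow on the space of lattices.

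\section{The Diophantine duality}\label{secdual}

The functions $\Psi_k$ and $\Psi'_k$ are defined in \S\ref{ssgen}, where the duality is also stated. In \cite{BF13} it is deduced from Mahler's theorem on polar bodies, whose usual proof relies on Minkowski's second theorem. In \S\ref{ssmin} we prove the inequality we need from Minkowski's first theorem, and we conclude in \S\ref{ssdual}. The ideas in this section are classical.

\subsection{Definitions and statement}\label{ssgen}

Throughout the paper $n\geq2$, vectors carry the maximum norm $|\cdot|$, and matrices carry the associated operator norm. We number the coordinates of $\alpha=(\alpha_0,\dots,\alpha_{n-1})$ so that $|\alpha|=|\alpha_0|$. Let $F$ be the smallest subspace of $\R^n$ which contains $\alpha$ and is spanned by rational vectors, and let $d=\dim F$. Then $\Lambda=\Z^n\cap F$ is a lattice in $F$, and $\det\Lambda$ denotes its Euclidean covolume. Let $1\leq k\leq d$.

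\begin{definition}\label{defpsi}
For $Q\geq1$, $\Psi_k(Q)$ is the infimum of the numbers $K>0$ for which the system
\begin{equation}\label{sys}
|x|\leq K,\quad |x_0\alpha-\alpha_0x|\leq Q^{-1}
\end{equation}
has $k$ linearly independent solutions $x\in\Lambda$.
\end{definition}

\begin{definition}
For $Q>0$, $\Psi'_k(Q)$ is the supremum of the numbers $K>0$ for which the system
\[ |y|\leq Q,\quad |y\cdot\alpha|\leq K^{-1} \]
has $k$ linearly independent solutions $y\in\Lambda$. If there is no such $K$, we set $\Psi'_k(Q)=0$.
\end{definition}

Both functions are non-decreasing, and $\Psi_k\geq1$. A non-zero $y\in\Lambda$ satisfies $y\cdot\alpha\neq0$, since otherwise $F\cap y^\perp$ would contradict the minimality of $F$. As bounded subsets of $\Lambda$ are finite, it follows that $\Psi'_k$ is finite, and that both extrema are attained whenever they are finite and positive.

\begin{theorem}\label{thdual}
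Set $c_1=(n+1)^{-1}|\alpha|$, $c_2=(n+2)^{-1}|\alpha|$, $c_3=(\det\Lambda)^2d!\,|\alpha|$ and $c_4=2c_3$. For every $Q\geq\max(1,|\alpha|^{-1})$,
\[ c_1\Psi'_{d+1-k}(c_2Q)\leq\Psi_k(Q)\leq c_3\Psi'_{d+1-k}(c_4Q). \]
In particular $\Psi_k$ is finite.
\end{theorem}

The constants are those of \cite{BF13}, and the range of $Q$ contains the one considered there.

\subsection{Successive minima}\label{ssmin}

Let $\|\cdot\|$ be a norm on $F$. Starting from $H_0=\{0\}$, choose for $j=1,\dots,d$ a shortest vector $a_j$ of $\Lambda\setminus H_{j-1}$, and let $H_j$ be the span of $a_1,\dots,a_j$. The numbers $\lambda_j=\|a_j\|$ are non-decreasing; they are the successive minima of $\Lambda$. We shall use Minkowski's first theorem: if volume is normalized so that $\Lambda$ has covolume $1$, a symmetric convex set containing no non-zero point of $\Lambda$ has volume at most $2^d$.

The next lemma holds for any lattice in any normed space of dimension $d$. It is Mahler's inequality \cite{Mah39}, with the constant found in \cite[Chapter VIII]{Cas59}. Our induction uses the usual size reduction of lattice bases, which was applied to such inequalities in \cite{LLS90}.

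\begin{lemma}\label{lemforms}
There are independent linear forms $b_1,\dots,b_d$ on $F$, taking integer values on $\Lambda$, such that $|b_j(x)|\leq d!\,\lambda_j^{-1}\|x\|$ for all $x\in F$.
\end{lemma}

\begin{proof}
Compute determinants and volumes in a basis of $\Lambda$. The form $b(x)=\det(a_1,\dots,a_{d-1},x)$ is integral on $\Lambda$, and its kernel is $H=H_{d-1}$. For $x\notin H$ with $\|x\|=\lambda_d$, the set
\[ \{t_1a_1+\dots+t_{d-1}a_{d-1}+t_dx\;|\;|t_1|+\dots+|t_d|<1\} \]
has volume $2^d|b(x)|/d!$. If $z\neq0$ belongs to it and $t_j$ is the last non-zero coefficient of $z$, then $z\notin H_{j-1}$ and $\|z\|<\lambda_j$, so $z\notin\Lambda$. Minkowski's theorem gives $|b(x)|\leq d!$, that is, $b$ has norm at most $d!/\lambda_d$. Write $b(\Lambda)=q\Z$ with $q\geq1$, and set $b_d=b/q$. This settles the case $d=1$.

If $d\geq2$, pick $e\in\Lambda$ with $b_d(e)=1$, so that $\Lambda=(\Lambda\cap H)\oplus\Z e$. By induction there are independent forms $b_1,\dots,b_{d-1}$ on $H$, integral on $\Lambda\cap H$, such that $b_j$ has norm at most $(d-1)!/\lambda_j$. Extend $b_j$ to $F$ with the same norm (Hahn-Banach), then add $tb_d$, with $|t|\leq1/2$, to make its value at $e$ an integer. The new form is integral on $\Lambda$, and its norm is at most
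\[ \frac{(d-1)!}{\lambda_j}+\frac{d!}{2\lambda_d}\leq\frac{d!}{\lambda_j}. \]
Restricting to $H$ shows that $b_1,\dots,b_d$ are independent.
\end{proof}

\subsection{Proof of Theorem~\ref{thdual}}\label{ssdual}

\begin{proof}
We start with the upper bound. Let $1/2\leq K<\Psi_k(Q)$, where $\Psi_k(Q)$ is not yet known to be finite, and consider the norm
\[ \|x\|=\max\left(K^{-1}|x|,\;Q|x_0\alpha-\alpha_0x|\right). \]
We have $\lambda_k>1$, since otherwise $a_1,\dots,a_k$ would solve~\eqref{sys}. Also $\|\alpha\|=K^{-1}|\alpha|$, and $\|x\|\leq2|\alpha|Q|x|$ because $K^{-1}\leq2\leq2|\alpha|Q$.

For $k\leq j\leq d$, take $b_j$ from Lemma~\ref{lemforms} and define $y_j\in F$ by $x\cdot y_j=(\det\Lambda)^2b_j(x)$ for $x\in F$. The Gram matrix $G$ of a basis $(e_i)$ of $\Lambda$ has integer entries and determinant $(\det\Lambda)^2$. The coordinates of $y_j$ in this basis are $(\det G)G^{-1}(b_j(e_i))_i$, so $y_j\in\Lambda$. Since $\lambda_j>1$, we have $|x\cdot y_j|\leq c_3|\alpha|^{-1}\|x\|$. Taking $x=\alpha$ and then $x=y_j$, we get
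\[ |\alpha\cdot y_j|\leq c_3K^{-1},\quad |y_j|^2\leq y_j\cdot y_j\leq c_4Q|y_j|. \]
These $d+1-k$ vectors are independent, so $K\leq c_3\Psi'_{d+1-k}(c_4Q)$. We then let $K$ increase to $\Psi_k(Q)$.

For the lower bound we may assume that $K'=\Psi'_{d+1-k}(c_2Q)$ is positive. Take a family realizing $\Psi_k(Q)$ and a family realizing $K'$. The dimensions of their spans add up to $d+1$, so some $x$ in the first and some $y$ in the second are not orthogonal. Then $|x\cdot y|\geq1$, and
\[ |\alpha|\leq|\alpha_0\,x\cdot y|\leq|(\alpha_0x-x_0\alpha)\cdot y|+|x_0|\,|\alpha\cdot y|\leq nc_2+\Psi_k(Q)/K'. \]
Since $|\alpha|-nc_2=2c_2\geq c_1$, the proof is complete.
\end{proof}

\section{The KAM and Nekhoroshev theorems}\label{secdyn}

The two normal form theorems are stated in \S\ref{ssmain}. In \S\ref{ssav} we solve the homological equation approximately, by an integral formula. The theorems are then proved in \S\ref{ssnek} and \S\ref{sskam}, which can be read independently of each other.

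\subsection{Main results}\label{ssmain}

For $s>0$ let $\T^n_s=\{\theta\in\C^n/\Z^n\;|\;|\mathrm{Im}\,\theta|<s\}$, and let $|\cdot|_s$ be the supremum norm on $\T^n_s$. We identify functions on $\T^n_s$ with periodic functions on the convex strip $|\mathrm{Im}\,\theta|<s$ of $\C^n$. Let $\A_s$ be the space of bounded holomorphic maps $\T^n_s\to\C^n$ which are real on $\T^n$. We study
\begin{equation}\label{H}
X=X_\alpha+P,\quad P\in\A_s,\quad |P|_s\leq\eps, \tag{$*$}
\end{equation}
with $\eps>0$, and we write $\Phi^*X=(D\Phi)^{-1}X\circ\Phi$ and $Lf=Df\cdot\alpha$. Set
\[ \kappa=16d|\alpha|^{-1},\quad \Delta(Q)=Q\Psi_d(Q),\quad \Delta^*(x)=\sup\{Q\geq1\;|\;\Delta(Q)\leq x\}, \]
the last function being defined and non-decreasing for $x\geq\Delta(1)$. The supremum is attained:
\begin{equation}\label{inv}
\Delta(\Delta^*(x))\leq x.
\end{equation}
Indeed, let $Q_i\to\Delta^*(x)$ with $\Delta(Q_i)\leq x$. The families realizing $\Psi_d(Q_i)$ consist of integer vectors of norm at most $x$, so one of them occurs infinitely often, and we can pass to the limit in~\eqref{sys}.

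The first theorem holds for every non-zero $\alpha$.

\begin{theorem}\label{thnek}
Let $X$ be as in~\eqref{H}. Suppose that $2\eps\Delta(1)\leq1$ and that $Q=\Delta^*((2\eps)^{-1})$ satisfies $Q\geq\kappa s^{-1}$. Then there are a real-analytic embedding $\Phi:\T^n_{s/2}\to\T^n_s$ and $N,R\in\A_{s/2}$ with
\[ \Phi^*X=X_\alpha+N+R,\quad [X_\alpha,N]=0, \]
and
\[ |\Phi-\Id|_{s/2}\leq\frac{d}{6|\alpha|Q},\quad |N|_{s/2}\leq\frac43\eps,\quad |R|_{s/2}<2\eps\,2^{-sQ/\kappa}. \]
\end{theorem}

For the second theorem we need $d=n$ and
\begin{equation}\label{condA}
\int_{\Delta(1)}^{+\infty}\frac{dx}{x\Delta^*(x)}<\infty. \tag{A}
\end{equation}
Appendix~\ref{appbr} shows that~\eqref{condA} is the Bruno-R\"ussmann condition.

\begin{theorem}\label{thkam}
Let $X$ be as in~\eqref{H}, where $d=n$ and $\alpha$ satisfies~\eqref{condA}. Suppose that $3\eps\Delta(1)\leq1$, set
\[ Q=\Delta^*((3\eps)^{-1}),\quad r=\frac1Q+\frac1{\ln2}\int_{\Delta(Q)}^{+\infty}\frac{dx}{x\Delta^*(x)}, \]
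and suppose that $r\leq\kappa^{-1}s$. Then there are $\beta\in\R^n$ and a real-analytic embedding $\Phi:\T^n_{s/2}\to\T^n_s$ with
\[ \Phi^*(X+X_\beta)=X_\alpha \]
and
\[ |\Phi-\Id|_{s/2}\leq\frac{d}{3|\alpha|Q},\quad |D\Phi-I|_{s/2}\leq\frac1{12},\quad |\beta|\leq\frac43\eps. \]
Moreover, $\beta$ is the only vector of $\C^n$ for which $X+X_\beta$ is conjugate to $X_\alpha$ by a diffeomorphism of $\T^n$ homotopic to the identity.
\end{theorem}

These statements contain those of \cite{BF13}. There, $\kappa$ is replaced by the larger constant $2^6d^2(2^d-1)|\alpha|^{-1}$, and it is also assumed that $Q>\max(1,d|\alpha|^{-1})$. The bounds obtained there for $\Phi-\Id$ are $d^2(|\alpha|Q)^{-1}$ and $d^2(3|\alpha|)^{-1}r$ respectively, and the bound for $N$ and $\beta$ is $2\eps$. The homotopy condition is implicit in any estimate on $\Phi-\Id$. It cannot be dropped, since every $A\in\mathrm{GL}(n,\Z)$ conjugates $X_{A\alpha}$ to $X_\alpha$.

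\subsection{Quasi-periodic averaging}\label{ssav}

The following lemma solves $LW=E-\oE$ up to a fixed fraction of $E$. Here and below, Cauchy's estimate refers to Lemma~\ref{lemtech}(i).

\begin{lemma}\label{lemav}
Let $Q\geq1$, $\sigma=\kappa(4Q)^{-1}$, $\rho>\sigma$ and $E\in\A_\rho$. There are $\oE,W\in\A_\rho$, with $\oE$ invariant under the translations by vectors of $F$, such that
\[ |\oE|_\rho\leq|E|_\rho,\quad |W|_\rho\leq\frac{\sigma}{16}\Delta(Q)|E|_\rho,\quad |LW|_\rho\leq2|E|_\rho,\quad |E-\oE-LW|_{\rho-\sigma}\leq\frac1{16}|E|_\rho. \]
In particular $L\oE=0$, and if $d=n$ then $\oE$ is a constant in $\R^n$.
\end{lemma}

\begin{proof}
By Definition~\ref{defpsi}, there is a basis $x_1,\dots,x_d$ of $F$, made of integer vectors, such that the numbers $T_j=x_{j,0}/\alpha_0$ satisfy
\[ |T_j|\leq|\alpha|^{-1}\Psi_d(Q),\quad |T_j\alpha-x_j|\leq(|\alpha|Q)^{-1}. \]
For $a$ in the cube $J=[-1/2,1/2]^d$, set $t(a)=\sum a_jT_j$ and $x(a)=\sum a_jx_j$. Since $\int_J|a_j|\,da=1/4$ and $d(4|\alpha|Q)^{-1}=\sigma/16$, we have
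\begin{equation}\label{cube}
\int_J|t(a)|\,da\leq\frac{\sigma}{16}\Delta(Q),\quad \int_J|t(a)\alpha-x(a)|\,da\leq\frac{\sigma}{16}.
\end{equation}
Define
\[ \oE(\theta)=\int_JE(\theta+x(a))\,da,\quad W(\theta)=-\int_J\int_0^{t(a)}E(\theta+\tau\alpha)\,d\tau\,da. \]
All the translations are real, so $\oE,W\in\A_\rho$ and the first two estimates hold. The function $a\mapsto E(\theta+x(a))$ is $\Z^d$-periodic, so its integral over $J$ is unchanged by a shift of $a$. This is the invariance of $\oE$. Finally,
\[ LW(\theta)=E(\theta)-\int_JE(\theta+t(a)\alpha)\,da. \]
This gives the third estimate, and also
\[ (E-\oE-LW)(\theta)=\int_J\big(E(\theta+t(a)\alpha)-E(\theta+x(a))\big)\,da. \]
The fourth estimate now follows from Cauchy's estimate and~\eqref{cube}.
\end{proof}

\subsection{Proof of Theorem~\ref{thnek}}\label{ssnek}

Here $Q$ stays fixed, and it is enough to add up the corrections given by Lemma~\ref{lemav}.

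\begin{proof}
Let $\sigma=\kappa(4Q)^{-1}$ and $M=\lfloor sQ/\kappa\rfloor\geq1$. For $0\leq m\leq M$, set $s_m=s-2m\sigma\geq s/2$ and $\eps_m=4^{-m}\eps$. We define recursively
\[ \Phi_m=\Id+\sum_{i<m}W_i,\quad N_m=\sum_{i<m}\oE_i,\quad E_m=X\circ\Phi_m-D\Phi_m\cdot(\alpha+N_m), \]
where $\oE_i$ and $W_i$ come from Lemma~\ref{lemav} applied to $E_i$ with $\rho=s_i$. We claim that $E_m\in\A_{s_m}$ and $|E_m|_{s_m}\leq\eps_m$. This holds for $E_0=P$. Assume it up to some index $m<M$. By~\eqref{inv}, $\Delta(Q)\leq(2\eps)^{-1}$, so for $i\leq m$,
\[ |W_i|_{s_i}\leq4^{-i}\sigma/32,\quad |DW_i|_{s_{i+1}}\leq4^{-i}/32,\quad |\oE_i|_{s_i}\leq\eps_i. \]
Summing, we get for $j\leq m+1$
\begin{equation}\label{sums}
|\Phi_j-\Id|_{s_j}\leq\sigma/24,\quad |D\Phi_j-I|_{s_j}\leq1/24,\quad |N_j|_{s_j}\leq4\eps/3.
\end{equation}
In particular $\Phi_m$ and $\Phi_{m+1}$ send $\T^n_{s_{m+1}}$ into $\T^n_{s-\sigma}$. Subtracting the definitions of $E_{m+1}$ and $E_m$ gives
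\[ E_{m+1}=(P\circ\Phi_{m+1}-P\circ\Phi_m)+(E_m-\oE_m-LW_m)+(I-D\Phi_m)\oE_m-DW_m\cdot N_{m+1}. \]
On $\T^n_{s_{m+1}}$ the four terms are bounded by $\eps_m/32$ (Cauchy's estimate), $\eps_m/16$, $\eps_m/24$ and $\eps_m/24$. Their sum is less than $\eps_{m+1}$, which proves the claim.

Take $\Phi=\Phi_M$, $N=N_M$ and $R=(D\Phi)^{-1}E_M$. By~\eqref{sums} and Lemma~\ref{lemtech}(ii), $\Phi$ embeds $\T^n_{s/2}$ in $\T^n_s$, and the bounds on $\Phi-\Id$ and $N$ hold. The definition of $E_M$ reads $\Phi^*X=X_\alpha+N+R$, and $LN=0$ means that $[X_\alpha,N]=0$. Lastly $|R|_{s/2}\leq\frac{24}{23}4^{-M}\eps$, and $2M\geq M+1>sQ/\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{thkam}}\label{sskam}

Now $Q$ has to tend to infinity. We compose the corrections instead of adding them, so that the derivative of $P$ never appears, and we absorb the mean values in $\beta$.

\begin{proof}
Set $s_0=s$ and, for $m\geq0$,
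\[ \eps_m=4^{-m}\eps,\quad Q_m=\Delta^*\big(2^m(3\eps)^{-1}\big),\quad \sigma_m=\kappa(4Q_m)^{-1},\quad s_{m+1}=s_m-2\sigma_m. \]
Since $\Delta^*$ is non-decreasing, $Q_0=Q$ and $\Delta(Q)\leq(3\eps)^{-1}$,
\[ \sum_{m\geq0}\frac1{Q_m}\leq\frac1Q+\frac1{\ln2}\int_{(3\eps)^{-1}}^{+\infty}\frac{dx}{x\Delta^*(x)}\leq r. \]
Hence $\sum2\sigma_m\leq\kappa r/2\leq s/2$, and $s_m>s/2$ for all $m$.

\medskip

\emph{Iteration.} We construct $\beta_m\in\R^n$ and $\Phi_m:\T^n_{s_m}\to\T^n_s$, with $\Phi_m-\Id\in\A_{s_m}$, such that
\begin{equation}\label{ind}
|E_m|_{s_m}\leq\eps_m,\quad |D\Phi_m-I|_{s_m}\leq\frac{1-2^{-m}}{12},\quad\text{where } E_m=X\circ\Phi_m+\beta_m-D\Phi_m\cdot\alpha.
\end{equation}
We start from $\Phi_0=\Id$ and $\beta_0=0$, for which $E_0=P$. Given $\Phi_m$ and $\beta_m$, apply Lemma~\ref{lemav} to $E_m$, with $Q_m$ and $\rho=s_m$. It provides a constant $\oE_m\in\R^n$ and a function $W$. By~\eqref{inv}, $\Delta(Q_m)\eps_m\leq2^{-m}/3$, so
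\begin{equation}\label{W}
|W|_{s_m}\leq\frac{2^{-m}\sigma_m}{48},\quad |DW|_{s_{m+1}}\leq\frac{2^{-m}}{48}.
\end{equation}
Thus $\psi=\Id+W$ sends $\T^n_{s_{m+1}}$ into $\T^n_{s_m-\sigma_m}$, and we can set
\[ \Phi_{m+1}=\Phi_m\circ\psi,\quad \beta_{m+1}=\beta_m-\oE_m. \]
The chain rule gives $D\Phi_{m+1}=(D\Phi_m\circ\psi)(I+DW)$. Since $|D\Phi_m|_{s_m}\leq2$, we get
\[ |D\Phi_{m+1}-I|_{s_{m+1}}\leq\frac{1-2^{-m}}{12}+2\cdot\frac{2^{-m}}{48}=\frac{1-2^{-m-1}}{12}. \]
It also gives $D\Phi_{m+1}\cdot\alpha=(D\Phi_m\circ\psi)(\alpha+LW)$, and therefore
\begin{align*}
E_{m+1}&=E_m\circ\psi-\oE_m-(D\Phi_m\circ\psi)\,LW\\
&=(E_m\circ\psi-E_m)+(E_m-\oE_m-LW)+(I-D\Phi_m\circ\psi)\,LW.
\end{align*}
We bound the first term by Cauchy's estimate and~\eqref{W}, the second by Lemma~\ref{lemav}, and the third by~\eqref{ind} and $|LW|_{s_m}\leq2\eps_m$. This yields
\[ |E_{m+1}|_{s_{m+1}}\leq\left(\frac1{48}+\frac1{16}+\frac2{12}\right)\eps_m=\frac{\eps_m}4, \]
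and the induction is complete.

\medskip

\emph{Convergence.} We have $|\beta_{m+1}-\beta_m|\leq\eps_m$, and $|\Phi_{m+1}-\Phi_m|_{s/2}\leq2^{-m}\sigma_0/24$ by~\eqref{W} and $|D\Phi_m|_{s_m}\leq2$. So $\beta_m$ converges to some $\beta\in\R^n$ with $|\beta|\leq4\eps/3$, and $\Phi_m$ converges uniformly on $\T^n_{s/2}$ to a real-analytic map $\Phi$ with
\[ |\Phi-\Id|_{s/2}\leq\frac{\sigma_0}{12}=\frac{d}{3|\alpha|Q}. \]
As $\sigma_0\leq s/4$, the image of $\Phi$ lies in $\T^n_s$. By Weierstrass' theorem $D\Phi_m\to D\Phi$, and~\eqref{ind} becomes in the limit
\[ X\circ\Phi+\beta=D\Phi\cdot\alpha,\quad |D\Phi-I|_{s/2}\leq1/12. \]
By Lemma~\ref{lemtech}(ii), $\Phi$ is an embedding, and we have $\Phi^*(X+X_\beta)=X_\alpha$.

\medskip

\emph{Uniqueness.} Suppose that $X\circ\Phi'+\beta'=D\Phi'\cdot\alpha$ on $\T^n$, where $\Phi'$ is a diffeomorphism homotopic to the identity. By Lemma~\ref{lemtech}(ii), we can write $\Phi'=\Phi\circ(\Id+v)$ with $v$ periodic. The chain rule shows that $\gamma=\beta'-\beta$ equals $(D\Phi\circ(\Id+v))\,Lv$. Hence $|Lv-\gamma|\leq|Lv|/12$ at every point, which implies $|Lv-\gamma|\leq|\gamma|/11$. Since $Lv$ has mean value zero, we obtain $|\gamma|\leq|\gamma|/11$, so $\beta'=\beta$.
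\end{proof}

\appendix

\section{The Bruno-R\"ussmann condition}\label{appbr}

The Bruno-R\"ussmann condition is the convergence at infinity of $\int q^{-2}\ln\Psi'_1(q)\,dq$. In \cite{BF13} this is required of some continuous, non-decreasing and unbounded majorant of $\Psi'_1$. The two formulations are equivalent, as one sees by taking the majorant $q+\int_q^{q+1}\Psi'_1(t)\,dt$.

\begin{lemma}
Condition~\eqref{condA} is equivalent to the Bruno-R\"ussmann condition.
\end{lemma}

\begin{proof}
By~\eqref{inv}, $q>\Delta^*(x)$ if and only if $\Delta(q)>x$. Exchanging the order of integration,
\[ \int_{\Delta(1)}^{+\infty}\frac{dx}{x\Delta^*(x)}=\int_{\Delta(1)}^{+\infty}\int_{\Delta^*(x)}^{+\infty}\frac{dq}{q^2}\,\frac{dx}{x}=\int_1^{+\infty}\ln\left(\frac{q\Psi_d(q)}{\Psi_d(1)}\right)\frac{dq}{q^2}. \]
So~\eqref{condA} holds if and only if $\int q^{-2}\ln\Psi_d(q)\,dq$ converges at infinity. By Theorem~\ref{thdual} with $k=d$, we may replace $\Psi_d$ by $\Psi'_1$ in this last condition.
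\end{proof}

\section{Technical estimates}

We record the two standard facts used in \S\ref{secdyn}.

\begin{lemma}\label{lemtech}
Let $f\in\A_\rho$.
\begin{itemize}
\item[(i)] If $0<\sigma<\rho$, then $|Df|_{\rho-\sigma}\leq\sigma^{-1}|f|_\rho$, and $|f(z)-f(z')|\leq\sigma^{-1}|f|_\rho|z-z'|$ for all $z,z'$ in the strip $|\mathrm{Im}\,\theta|<\rho-\sigma$.
\item[(ii)] If $|Df|_\rho<1$, then $\Id+f$ is an embedding of $\T^n_\rho$ in $\C^n/\Z^n$, and it restricts to a diffeomorphism of $\T^n$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply Cauchy's inequality to $\zeta\mapsto f(z+\zeta v)$ on the disc $|\zeta|<\sigma$, where $|v|=1$, and then use the convexity of the strip. In (ii), $f$ is a contraction on the strip, so $\Id+f$ is injective there and has an invertible differential. It commutes with integer translations, so it remains injective on the quotient. It maps $\R^n$ onto $\R^n$, because $z\mapsto y-f(z)$ has a fixed point for every $y\in\R^n$.
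\end{proof}

\begin{thebibliography}{CLGMM26}

\bibitem[AS23]{AS23} T. Alazard and C. Shao, \emph{KAM via standard fixed point theorems}, arXiv:2312.13971.

\bibitem[Arn61]{Arn61} V. I. Arnold, \emph{Small denominators I. Mapping the circle onto itself}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{25} (1961), 21--86.

\bibitem[Bou16]{Bou16} A. Bounemoura, \emph{Ergodization time for linear flows on tori via geometry of numbers}, Arch. Math. \textbf{106} (2016); arXiv:1506.06469.

\bibitem[BF13]{BF13} A. Bounemoura and S. Fischler, \emph{A Diophantine duality applied to the KAM and Nekhoroshev theorems}, Math. Z. \textbf{275} (2013), 1135--1167; arXiv:1204.1608.

\bibitem[Cas59]{Cas59} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem[CLGMM26]{CLGMM26} N. Chevallier, J. Lopes Dias, J. P. Gaiv\~ao, A. Marnat and N. Moshchevitin, \emph{Brjuno condition through best approximations and the linearization problem}, arXiv:2607.25610.

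\bibitem[LLS90]{LLS90} J. C. Lagarias, H. W. Lenstra and C. P. Schnorr, \emph{Korkin-Zolotarev bases and successive minima of a lattice and its reciprocal lattice}, Combinatorica \textbf{10} (1990), 333--348.

\bibitem[LGJV05]{LGJV05} R. de la Llave, A. Gonz\'alez, \`A. Jorba and J. Villanueva, \emph{KAM theory without action-angle variables}, Nonlinearity \textbf{18} (2005), 855--895.

\bibitem[Loc92]{Loc92} P. Lochak, \emph{Canonical perturbation theory via simultaneous approximation}, Russian Math. Surveys \textbf{47} (1992), no.~6, 57--133.

\bibitem[Mah39]{Mah39} K. Mahler, \emph{Ein \"Ubertragungsprinzip f\"ur konvexe K\"orper}, \v{C}asopis P\v{e}st. Mat. Fys. \textbf{68} (1939), 93--102.

\bibitem[Mos66]{Mos66} J. Moser, \emph{A rapidly convergent iteration method and non-linear differential equations II}, Ann. Scuola Norm. Sup. Pisa \textbf{20} (1966), 499--535.

\bibitem[Pau26]{Pau26} J. Paulusch, \emph{Linearization of vector fields on the $n$-torus of class $C^n$ with Dini continuous highest derivatives}, arXiv:2611.36224.

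\bibitem[P\"os11]{Pos11} J. P\"oschel, \emph{KAM \`a la R}, Regul. Chaotic Dyn. \textbf{16} (2011), 17--23.

\bibitem[P\"os21]{Pos21} J. P\"oschel, \emph{KAM below $C^n$}, preprint, 2021.

\bibitem[R\"us10]{Rus10} H. R\"ussmann, \emph{KAM iteration with nearly infinitely small steps in dynamical systems of polynomial character}, Discrete Contin. Dyn. Syst. Ser. S \textbf{3} (2010), 683--718.

\bibitem[SZ89]{SZ89} D. Salamon and E. Zehnder, \emph{KAM theory in configuration space}, Comment. Math. Helv. \textbf{64} (1989), 84--132.

\end{thebibliography}

\end{document}
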